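\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Cl}{\overline{\mathcal{O}}}
\newcommand{\pf}{\noindent\emph{Proof:} }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]

\title[Conjugacy of constant length substitution systems]{The conjugacy problem for arbitrary substitutions of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that topological conjugacy is decidable for the symbolic systems generated by arbitrary substitutions of constant length. No primitivity, aperiodicity or injectivity is assumed, and the two lengths may differ. The problem is polynomial time equivalent to graph isomorphism. It can be solved in polynomial time when one of the systems has a dense orbit, in particular for primitive substitutions. For substitutions of the same length, the existence of a factor map is NP-complete. The list of injective substitutions in a conjugacy class is always finite and computable, and for a primitive substitution with infinite system it can be produced in time polynomial in the sizes of the substitution and of the list.
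\end{abstract}

\section{Prologue}

The classification of constant length substitution systems began with two letter alphabets \cite{CK}. For primitive substitutions on any alphabet, Coven, Dekking and Keane \cite{CDK} proved that a conjugacy class contains only finitely many injective substitutions of a given length. They gave a procedure to find these, and hence to decide conjugacy, which inspects every partition of the set of 3-blocks. Another algorithm is due to Coven, Quas and Yassawi \cite{CQY}. Later Durand and Leroy \cite{DL} decided conjugacy and factorization for all minimal substitution systems, of constant length or not. As far as we know, no polynomial time algorithm was available, even for primitive substitutions of length two.

All these results concern minimal systems. Without minimality, the method of Fagnot \cite{Fag} checks a \emph{given} block code between constant length systems (see \cite{DL}), but it does not say which codes have to be tried. B\'eal, Perrin and Restivo \cite{BPR} record the decidability of conjugacy of general substitution systems as unknown; see also \cite{Bar}. We therefore take up the two problems of \cite{CDK} with the hypothesis of primitivity removed.

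\begin{problem}\label{prob:conj}
Given any two substitutions $\alpha$ and $\beta$ of constant lengths at least two, determine whether $(X_\alpha,\sigma)$ and $(X_\beta,\sigma)$ are topologically conjugate.
\end{problem}

\begin{problem}\label{prob:list}
Given any substitution $\alpha$ of constant length $L\ge2$, find, up to the names of the letters, every injective substitution $\beta$ of length $L$ such that all letters of $\beta$ occur in $X_\beta$ and $X_\beta$ is conjugate to $X_\alpha$.
\end{problem}

We solve both problems, and determine the complexity of the first.
\begin{itemize}
\item Problem~\ref{prob:conj} is equivalent to graph isomorphism under polynomial time many-one reductions. If $X_\alpha$ has a dense orbit, it is solvable in polynomial time (Theorems~\ref{th:same} and~\ref{th:main}).
\item For equal lengths, deciding whether $X_\beta$ is a factor of $X_\alpha$ is NP-complete. If $X_\alpha$ has a dense orbit, all factor maps can be listed, modulo the shift, in polynomial time (Theorem~\ref{th:factor} and Corollary~\ref{cor:dense}).
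\item The list in Problem~\ref{prob:list} is finite and computable. In the setting of \cite{CDK} it can be produced in time polynomial in the sizes of $\alpha$ and of the list (Theorems~\ref{th:finite} and~\ref{th:fast}).
\end{itemize}
By \cite{Bab}, the first statement gives a quasi-polynomial algorithm for Problem~\ref{prob:conj} in full generality.

We do not search through block codes. We single out a dense, conjugacy invariant set of \emph{special} points, which has polynomially many orbits. Whether one such point can be mapped to another is a question about paths in a small graph. The resulting partial maps must then be glued, and $L$-adic addresses reduce this to the isomorphism of two small finite structures.

Several ingredients are borrowed. The translation which a factor map induces on the $L$-adic integers goes back to Coven \cite{Cov}, and its rationality is the basis of \cite{CQY}. Asymptotic pairs control automorphisms in \cite{CQY,DDMP}, and are computed for primitive substitutions in \cite{BDH}. Our rational points are quasi-fixed points in the sense of \cite{BPR,Kra}, and the transitive subsystems of substitution systems are described in \cite{BKK}. Block substitutions with a lag come from \cite{HP,CDK}. Salo and T\"orm\"a \cite{ST} proved graph isomorphism completeness of conjugacy, and NP-completeness of factoring, for countable sofic shifts of rank two. Our lower bounds use systems of that kind, so the substance of this paper lies in the upper bounds.

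\section{Towers and addresses}\label{sec:towers}

Let $A$ be an alphabet of $N$ letters and let $\alpha:A\to A^L$ be a substitution, $L\ge2$. Its \emph{size} is $NL$. Its \emph{language} consists of the subwords of the words $\alpha^n(b)$, $b\in A$, $n\ge0$, and $X_\alpha\subseteq A^\Z$ is the set of sequences with all subwords in the language. We have $\alpha(X_\alpha)\subseteq X_\alpha$ and $\alpha\sigma=\sigma^L\alpha$, where $\sigma$ is the left shift. We call $\alpha$ \emph{injective} if distinct letters have distinct images. Until Section~\ref{sec:lengths}, $\beta:B\to B^L$ is a second substitution of the same length.

We write $\Orb(x)$ for the orbit of a sequence $x$, and $\Cl(x)$ for its closure. The least period of $x$ is $q(x)$, with $q(x)=0$ for aperiodic $x$. A \emph{homomorphism} of subshifts is a continuous map $\phi$ commuting with $\sigma$. It has \emph{radius} $r$ if $\phi(x)_0$ depends only on $x[-r,r]$, and every homomorphism has some radius. A \emph{factor map} is a surjective homomorphism, and a \emph{conjugacy} is a bijective one.

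By compactness, each $x\in X_\alpha$ can be written as $\sigma^d\alpha(y)$ with $y\in X_\alpha$ and $0\le d<L$. We use recognizability in the following form.

\begin{theorem}[\cite{BSTY}]\label{th:rec}
If $x\in X_\alpha$ is aperiodic, then the pair $(d,y)$ is unique.
\end{theorem}

A \emph{tower} over $x$ is a sequence $(x^n,c_n)_{n\ge0}$ in $X_\alpha\times\Z$ with
$$x^0=x,\qquad x^n=\sigma^{c_n}\alpha(x^{n+1}).$$
Its \emph{address} is the $L$-adic integer $\sum c_nL^n\in\Z_L$. It is \emph{proper} if $0\le c_n<L$ for all $n$. Carrying turns any tower into a proper one with the same address. Every point has a proper tower, an aperiodic point has only one, and the proper towers form a compact set.

Periodic points need some care, since their periods can be exponentially large. For example, $i\mapsto 0\,\min(i+1,n)$ on $\{0,\dots,n\}$ generates an orbit of period $2^n$.

\begin{lemma}\label{lem:periodic}
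The system $X_\alpha$ has at most $N$ periodic orbits. Each period is a product $q'q''$, where $q'$ divides $L^N$, and $q''\le N$ is prime to $L$. All towers over a point $x$ have the same address modulo $q(x)\Z_L$.
\end{lemma}

\pf The equivalence relations $\alpha^n(b)=\alpha^n(b')$ on $A$ increase with $n$, and are constant once two consecutive ones agree. So they are constant for $n\ge N$. Let $\pi$ be the quotient map for $n=N$. Then $\pi\alpha=\bar\alpha\pi$ for an injective substitution $\bar\alpha$, and $\alpha^N=\mu\pi$ for a morphism $\mu$ of constant length $L^N$.

Let $P$ be the set of periodic points of $\pi(X_\alpha)$. For every $n$, each orbit in $P$ contains one of the at most $N$ words $\bar\alpha^n(b)$. Distinct periodic orbits have no long word in common, so $P$ has at most $N$ orbits. Thus $P$ is finite, and the injection $\bar\alpha$ permutes it. From $\bar\alpha\sigma=\sigma^L\bar\alpha$ we see that $\sigma$ and $\sigma^L$ have the same order on $P$. Hence the periods in $P$ are prime to $L$, and $\bar\alpha$ permutes the orbits in $P$. If $z,z'\in P$ and $z_0=z'_0$, then $\bar\alpha^n(z)$ and $\bar\alpha^n(z')$ agree on $[0,L^n)$. They coincide for large $n$, so $z=z'$. Therefore $|P|\le N$.

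Now take a tower over a periodic point $x$, and put $z=\pi(x^N)$ and $s=\sum_{n<N}c_nL^n$. Then $x=\sigma^s\mu(z)$ and $\pi(x)=\sigma^s\bar\alpha^N(z)$. By injectivity of $\bar\alpha$ we have $z\in P$, and the orbits of $x$ and $z$ determine each other. Also $q(x)$ divides $q(z)L^N$. This proves the first two statements. A second tower gives $x=\sigma^{s'}\mu(\sigma^iz)$ for some $i$, so $s-s'\in q(x)\Z+L^N\Z$. Since $q(z)$ is a unit of $\Z_L$, we have $L^N\in q(x)\Z_L$, and the addresses agree modulo $q(x)\Z_L$. For aperiodic $x$ they are equal by Theorem~\ref{th:rec}. \qed

\smallskip

So every point has an address $\ad(x)\in\Z_L/q(x)\Z_L$, and $\ad(\sigma x)=\ad(x)+1$. For a periodic point this group is $\Z/q'\Z$. Compactness of the set of proper towers gives
\begin{equation}\label{eq:cont}
\sigma^{k_i}x\to u\quad\Longrightarrow\quad \ad(x)+k_i\to\ad(u)\ \text{ in }\Z_L/q(u)\Z_L .
\end{equation}
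Let $\phi:\Cl(x)\to X_\beta$ be a homomorphism and $u\in\Cl(x)$. Applying \eqref{eq:cont} in both systems, we get
\begin{equation}\label{eq:kappa}
\ad(\phi u)-\ad(u)\equiv\ad(\phi x)-\ad(x)\pmod{q(\phi u)\Z_L}.
\end{equation}

\section{Special points}\label{sec:special}

A sequence $x$ is \emph{left recurrent} if for every $r$ there is $k<0$ such that $\sigma^kx$ agrees with $x$ on $[-r,r]$. Equivalently, $\sigma^{-k_i}x\to x$ for some $k_i\to\infty$. Two distinct sequences are \emph{left asymptotic} if they agree far to the left. We regard a pair of sequences as a sequence over the product alphabet. A left asymptotic pair is then not left recurrent.

\smallskip

\noindent{\bf Definition.} A sequence $x$ is \emph{special} if it is periodic, or not left recurrent, or left asymptotic to a point of $\Cl(x)$.

\smallskip

This is a property of $x$ alone, and it is preserved by conjugacies.

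\smallskip

\noindent{\bf Example.} Let $\alpha(0)=000$, $\alpha(1)=010$, $\alpha(2)=121$. Then $X_\alpha=\Cl(x)$, where $x$ has a $2$ at the origin, $1$'s at the positions $\pm3^n$, and $0$'s elsewhere. The point $x$ is isolated and is asymptotic to no other point. So asymptotic pairs alone would not be enough for the next lemma.

\begin{lemma}\label{lem:dense}
If $\Cl(z)$ is not minimal, then $z$ is a limit of points of $\Cl(z)$ which are not left recurrent. The special points are dense in every subshift.
\end{lemma}

\pf We may assume that $z$ is left recurrent. Let $M\subsetneq\Cl(z)$ be minimal. For large $r$ the word $w=z[-r,r]$ does not occur in $M$. Both $w$ and arbitrarily long words of $M$ occur arbitrarily far to the left in $z$. So there are occurrences of $w$ preceded by arbitrarily long stretches without $w$. Centering these and taking a limit, we get a point with its leftmost occurrence of $w$ at $[-r,r]$. This point is not left recurrent.

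For the second statement it remains to consider minimal sets. A finite one consists of periodic points. An infinite one has, for every length, a word with two extensions to the right, so it contains a left asymptotic pair. The points of this pair are special and have dense orbits in the minimal set. \qed

\begin{lemma}\label{lem:lift}
Let $x\in X_\alpha$, let $\phi:\Cl(x)\to X_\beta$ be a homomorphism, and let $v$ be an aperiodic special point in its image. There are aperiodic $u,u'\in\Cl(x)$ with $\phi(u)=v$ and $\ad(u)=\ad(u')$, such that $(u,u')$ is not left recurrent. Moreover $\phi(u')$ is either $v$ or a point of $\Cl(v)$ left asymptotic to $v$.
\end{lemma}

\pf Let $u$ be a preimage of $v$. If $v$ is not left recurrent, take $u'=u$. Otherwise let $v'\in\Cl(v)$ be left asymptotic to $v$. If $\sigma^{-k_i}v\to v$ with $k_i\to\infty$, then also $\sigma^{-k_i}v'\to v$. So $v'$ is aperiodic, and $\ad(v')=\ad(v)$ by \eqref{eq:cont}. A preimage $u'$ of $v'$ satisfies $\ad(u')=\ad(u)$ by \eqref{eq:kappa}. As $(v,v')$ is not left recurrent, neither is $(u,u')$. \qed

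\section{Tracks and graphs}\label{sec:graphs}

The \emph{window} of $x$ at $k$ is the word $[x]_k=x_{k-1}x_kx_{k+1}x_{k+2}$. For $0\le c\le 2L-2$, the window $[\alpha(x)]_{Lk+c}$ depends only on $w=[x]_k$ and $c$. We denote it by $w\cdot c$. A \emph{track} is a sequence $(w_n,c_n)_{n\ge0}$, where the $w_n$ are words of length four in the language of $\alpha$, and
$$0\le c_n\le 2L-2,\qquad w_n=w_{n+1}\cdot c_n.$$
Place the word $\alpha^n(w_n)$ so that it starts at $-L^n-\sum_{i<n}c_iL^i$. These words are nested and cover $[-L^n,L^n]$, so they define a point of $X_\alpha$. Doing this at every level gives the unique tower $(x^n,c_n)$ with $[x^n]_0=w_n$. Every proper tower comes from a track.

Let $W$ be the set of windows occurring in $X_\alpha$. It can be computed in polynomial time. Indeed, the words of length four in the language are obtained from those in the $\alpha^n(b)$, $n\le 2$, by repeatedly applying $\alpha$ and taking subwords. Among them, $W$ consists of those reachable from a cycle by steps $w\to w\cdot e$, $0\le e<L$.

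We call a point \emph{rational} if it is given by a periodic track, and \emph{proper rational} if in addition all $c_n<L$. In algorithms, a rational point $x$ is specified by one period of its track, and $\sigma^mx$ by $x$ and the binary expansion of $m$. A track of period $p$ has an address $s/(L^p-1)$ with $s\in\Z$. Conversely, any such number can be changed by an integer into an $L$-adic integer whose digits have period $p$.

\begin{lemma}\label{lem:tests}
Let $x,x'\in X_\alpha$ be shifts of rational points. In polynomial time one can
\begin{itemize}
\item[(a)] decide whether $x=x'$, whether they agree far to the left or far to the right, and whether $x$ is left recurrent;
\item[(b)] compute $q(x)$, decide whether $x'\in\Orb(x)$, and if so find $m$ with $x'=\sigma^mx$.
\end{itemize}
\end{lemma}

\pf (a) Suppose first that $x$ has a track $(w_n,c_n)$ of period $p$. Put $k_0=k$ and $k_{n+1}=\lfloor(k_n+c_n)/L\rfloor$. Then $x^n_{k_n}$ is the letter of $\alpha(x^{n+1}_{k_{n+1}})$ with index $(k_n+c_n)\bmod L$. We have $k_n=\lfloor k/L^n\rfloor+t_n$ with a carry $t_n\in\{0,1,2\}$. Once $\lfloor k/L^n\rfloor\in\{-1,0\}$, the letter $x^n_{k_n}$ can be read in $w_n$. So $\{k:x_k=b\}$ is recognized by a nondeterministic automaton with states $(n\bmod p,\,t_n,\,x^n_{k_n})$. It reads the $L$-adic digits of $k$, least significant first, and then the sign. Adding a binary constant to $k$ enlarges the automaton only polynomially.

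Products of a bounded number of these automata recognize the positions where $x$ and $x'$ differ, or where a given word of bounded length occurs. Emptiness and finiteness of such a set, among the positive or the negative integers, are tested by graph search. Finally, if $[x]_k=w_0$, then $\sigma^{kL^{pj}}x$ agrees with $x$ on $[-L^{pj},L^{pj}]$ for all $j$, because $x^{pj}=x$. So $x$ is left recurrent if and only if $w_0$ occurs at a negative position.

(b) By Lemma~\ref{lem:periodic}, $x$ is periodic if and only if $\sigma^{hL^N}x=x$ for some $1\le h\le N$. The least period is then found by removing prime factors one at a time. If $x'=\sigma^mx$, then $m\equiv\ad(x')-\ad(x)$ modulo $q(x)\Z_L$. This leaves at most one $m$ if $x$ is aperiodic, and at most $N$ residues modulo $q(x)$ otherwise. Test them by (a). \qed

\smallskip

We use three directed graphs. In each of them, every vertex has one outgoing edge for each \emph{digit} $e\in\{0,\dots,L-1\}$.
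\begin{itemize}
\item The graph $\mathcal G_\alpha$ has vertex set $W$ and edges $w\to w\cdot e$.
\item The graph $\mathcal G_\alpha^2$ has vertex set $W\times W$ and edges $(w,w')\to(w\cdot e,w'\cdot e)$.
\item Let $x\in X_\alpha$ and $y\in X_\beta$ be proper rational, with towers $(x^n,d_n)$ and $(y^n,d_n')$ of common period $p$. The graph $\mathcal G(x,y)$ has the vertices $(n\bmod p,[x^n]_k,[y^n]_k)$, where $n\ge0$ and $k\in\Z$, and the edges
$$(n+1,w,v)\to\bigl(n,\;w\cdot(d_n+e),\;v\cdot(d'_n+e)\bigr).$$
\end{itemize}
Since $[x^n]_{Lk+e}=[x^{n+1}]_k\cdot(d_n+e)$, the edges of $\mathcal G(x,y)$ are well defined. Its vertices are those reachable from the ones with $k\in\{-1,0\}$, so it can be computed in polynomial time.

A \emph{path} is a sequence $(\nu_n,e_n)_{n\ge0}$ in which the edge with digit $e_n$ leads from $\nu_{n+1}$ to $\nu_n$. In $\mathcal G(x,y)$ we require the first coordinate of $\nu_n$ to be $n\bmod p$. A path gives a track in each window coordinate, and so it \emph{represents} a point or a pair of points. The paths of $\mathcal G_\alpha^2$ represent the pairs which have towers with equal addresses. We shall use three facts.
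\begin{itemize}
\item[(P1)] If two paths with digits $e_i$ and $e_i'$ coincide from level $n$ on, and the first represents $z$, then the second represents $\sigma^kz$ with $k=\sum_{i<n}(e'_i-e_i)L^i$.
\item[(P2)] If two paths have the same $\nu_n$ and the same $e_0,\dots,e_{n-1}$, then their points agree on $[-L^n,L^n]$.
\item[(P3)] The paths with a given digit sequence of period $p'$ are periodic, and can be listed in time polynomial in $p'$ and the size of the graph.
\end{itemize}
The first two follow from the construction of the point of a track. For the third, $(n\bmod p',\nu_n)$ is a function of $(n+1\bmod p',\nu_{n+1})$, and an infinite backward orbit of a map of a finite set runs through a cycle.

\begin{lemma}\label{lem:joining}
The paths of $\mathcal G(x,y)$ represent exactly the points of $\Cl(x,y)$.
\end{lemma}

\pf The point $\sigma^k(x,y)$ is represented by the path which has the digits of $k$, and whose $n$-th vertex is taken at position $\lfloor k/L^n\rfloor$. Every path agrees with one of these up to any prescribed level. Now use (P2) and the compactness of the set of paths. \qed

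\smallskip

For a vertex lying on a cycle, consider the outgoing edges which stay in its strongly connected component, and call the one with the least digit \emph{leftmost}. A path is \emph{leftmost} if all its edges are. As in (P3), a leftmost path is periodic and is determined by $\nu_0$. So there are at most as many leftmost paths as vertices, and they can be listed in polynomial time. We call the points they represent \emph{leftmost} as well.

\begin{lemma}\label{lem:left}
Let $z$ be represented by a path in one of the three graphs. Then $\Cl(z)$ contains a leftmost point. If $z$ is not left recurrent, then $\Orb(z)$ contains a leftmost point.
\end{lemma}

\pf Let $(\nu_n,e_n)$ represent $z$. For $n\ge n_0$ all $\nu_n$ lie in one strongly connected component $C$. Recall that $C$ splits into classes which the edges permute cyclically, and that two vertices of $C$ are joined by walks of every large length compatible with their classes.

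A cycle of leftmost edges in $C$ meets every class. So there is a leftmost path $(\nu'_n,e'_n)$ in $C$ such that $\nu'_n$ is in the class of $\nu_n$ for $n\ge n_0$. Let it represent $z'$. Given $m$, take $n$ large. Follow the first path down to $\nu_n$, walk to $\nu'_m$ in $n-m$ steps, and continue along the second path. By (P1) and (P2), a shift of $z$ agrees with $z'$ on $[-L^m,L^m]$. Thus $z'\in\Cl(z)$.

Suppose that infinitely many edges of the first path are not leftmost. Given $m\ge n_0$, take a large $n$ such that the edge from $\nu_{n+1}$ is not leftmost. Follow the path down to $\nu_{n+1}$ and take the leftmost edge, which ends in the class of $\nu_n$. Then walk to $\nu_m$ in $n-m$ steps and continue as before. The digit at level $n$ has decreased, so the new path represents $\sigma^kz$ with $k<0$. This point agrees with $z$ on $[-L^m,L^m]$. Hence $z$ is left recurrent. In the remaining case the path coincides with a leftmost path from some level on, and (P1) applies. \qed

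\begin{lemma}\label{lem:member}
Let $x,u\in X_\alpha$ and $y\in X_\beta$ be proper rational. In polynomial time one can decide whether $u\in\Cl(x)$, and if so find a shift $v$ of a rational point with $(u,v)\in\Cl(x,y)$.
\end{lemma}

\pf We have $u\in\Cl(x)$ if and only if $(u,v)\in\Cl(x,y)$ for some $v$. Suppose that this holds. If $u$ is periodic, then by Lemma~\ref{lem:left} some leftmost point of $\mathcal G(x,y)$ has its first coordinate in $\Orb(u)$. If $u$ is aperiodic, choose $m$ such that $\ad(u)+m-\ad(x)$ has periodic digits. These are the digits of every path representing $\sigma^m(u,v)$, so such a path is on the list given by (P3). In either case, search the relevant list with Lemma~\ref{lem:tests}(b) and shift back. \qed

\begin{proposition}\label{prop:special}
The system $X_\alpha$ has at most $N^8$ special orbits. A proper rational representative of each can be found in polynomial time.
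\end{proposition}

\pf Let $u$ be special. If $u$ is periodic, put $u'=u$. Otherwise take $u'$ from Lemma~\ref{lem:lift}, with $\phi$ the identity. In both cases $(u,u')$ is represented by a path of $\mathcal G^2_\alpha$, and by Lemma~\ref{lem:left} its orbit contains a leftmost point. So we go through the at most $N^8$ leftmost pairs $(u,u')$. We keep $u$ if it is periodic, or if it is not left recurrent, or if $u'$ is left asymptotic to $u$ and lies in $\Cl(u)$. Lemmas~\ref{lem:tests} and~\ref{lem:member} perform these tests and remove repeated orbits. \qed

\smallskip

We call the points found here the \emph{representatives} of $X_\alpha$. By Lemma~\ref{lem:dense}, every subshift of $X_\alpha$ is the union of the orbit closures of the representatives it contains.

\section{Homomorphisms of an orbit closure}\label{sec:hom}

We say that $x\mapsto y$ \emph{extends} if there is a homomorphism of $\Cl(x)$ which sends $x$ to $y$. It is then unique, and we denote it by $\phi_{x,y}$. By compactness, $x\mapsto y$ extends if and only if $\Cl(x,y)$ is the graph of a map. In that case Lemma~\ref{lem:member} evaluates $\phi_{x,y}$ at proper rational points.

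\begin{theorem}\label{th:extend}
For proper rational points $x\in X_\alpha$ and $y\in X_\beta$, one can decide in polynomial time whether $x\mapsto y$ extends.
\end{theorem}

\pf We show that $\Cl(x,y)$ is the graph of a map if and only if $\mathcal G(x,y)$ satisfies the following two conditions.
\begin{itemize}
\item[(A)] Two paths with the same digits and the same $\alpha$-windows have the same $\beta$-window at level $0$.
\item[(B)] If $(u,v)$ is leftmost and $u$ is periodic, then $v$ is periodic and $q(v)$ divides $q(u)$. If moreover $(\sigma^mu,v')$ is leftmost, then $v'=\sigma^mv$.
\end{itemize}
Condition (B) is tested by Lemma~\ref{lem:tests}, and only one $m$ per pair has to be tried. To test (A), form the graph of pairs of vertices with the same level and the same $\alpha$-window, where edges are pairs of edges with the same digit. Then (A) fails exactly when a pair of distinct vertices of level $0$ is reachable from a cycle.

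Both conditions are necessary, by Lemma~\ref{lem:joining}. Assume that they hold, and that $(u,v),(u,v')\in\Cl(x,y)$ with $v\ne v'$. After a shift, $v_0\neq v'_0$.

Let $u$ be aperiodic. Paths for the two pairs give towers $(u^n,d_n+e_n)$ and $(\tilde u^n,d_n+\tilde e_n)$ over $u$. If $u^n=\tilde u^n$, then Theorem~\ref{th:rec} gives first $e_n\equiv\tilde e_n\pmod L$, hence $e_n=\tilde e_n$, and then $u^{n+1}=\tilde u^{n+1}$. By induction the two towers are equal, which contradicts (A).

Let $u$ be periodic. If $\Cl(u,v)$ were not minimal, it would contain a point which is not left recurrent, by Lemma~\ref{lem:dense}. By Lemma~\ref{lem:left} we could take this point leftmost. Its first coordinate is periodic, so by (B) the point itself would be periodic, which is absurd. Thus $\Cl(u,v)$ is minimal. It contains a leftmost point, which is periodic by (B). So $(u,v)$ is a shift of a leftmost point, and likewise $(u,v')$. The second part of (B) now gives $v=v'$. \qed

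\begin{theorem}\label{th:homs}
Let $x\in X_\alpha$ be proper rational. In polynomial time one can find proper rational points $y_1,\dots,y_k\in X_\beta$ such that the homomorphisms $\Cl(x)\to X_\beta$ are exactly the maps $\sigma^m\phi_{x,y_i}$, $m\in\Z$.
\end{theorem}

\pf By Theorem~\ref{th:extend}, it is enough to produce a list of proper rational points which meets the orbit of $y=\phi(x)$ for every homomorphism $\phi$. If $y$ is periodic, it is a shift of a representative of $X_\beta$.

Let $y$ be aperiodic. Then $\Cl(y)$ is infinite and has finitely many periodic points. By Lemma~\ref{lem:dense} it contains an aperiodic representative $v$ of $X_\beta$. By Lemmas~\ref{lem:lift} and~\ref{lem:left}, some preimage of $v$ is a shift of the first coordinate $u$ of a leftmost pair of $\mathcal G^2_\alpha$. Now \eqref{eq:kappa} gives
$$\ad(y)\in\ad(x)+\ad(v)-\ad(u)+\Z .$$
There are polynomially many choices of $u$ and $v$. For each choice, the coset on the right contains a number with periodic digits, the product of the periods of the three tracks being a period. A shift of $y$ is represented by a path of $\mathcal G_\beta$ with these digits. Such paths are listed by (P3). \qed

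\begin{corollary}\label{cor:dense}
If $X_\alpha$ has a dense orbit, then all homomorphisms, all factor maps and all conjugacies from $X_\alpha$ to $X_\beta$ can be listed, modulo the shift, in polynomial time.
\end{corollary}

\pf A point with dense orbit lies in $\Cl(x)$ for some representative $x$, so $X_\alpha=\Cl(x)$. We recognize $x$ by the fact that $\Cl(x)$ contains all representatives. Apply Theorem~\ref{th:homs}. The map $\phi_{x,y}$ is onto if and only if $\Cl(y)$ contains all representatives of $X_\beta$. It is injective if and only if $y\mapsto x$ extends. \qed

\smallskip

For the list problem we need a version of the 3-block theorem of \cite{CDKL,CDK} which does not assume minimality. The argument is the usual one.

\begin{lemma}\label{lem:radius}
Let $\beta$ be injective, and let $x\in X_\alpha$ and $y\in X_\beta$ be proper rational. If $x\mapsto y$ extends, then $\phi_{x,y}$ has radius $2$.
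\end{lemma}

\pf Let $r$ be a radius, and let $n$ be a common period of the tracks with $L^n\ge r$. Then $x=\sigma^s\alpha^n(x)$ and $y=\sigma^{s'}\beta^n(y)$ with $0\le s,s'<L^n$. The word $\beta^n(y_k)$ occupies the interval $[kL^n-s',(k+1)L^n-s')$ of $y$. It is therefore determined, by a rule independent of $k$, by $\alpha^n(x)$ on $[(k-2)L^n,(k+3)L^n)$, that is, by $x[k-2,k+2]$. Since $\beta^n$ is injective, so is $y_k$. \qed

\section{The conjugacy problem}\label{sec:conj}

Let $X\subseteq X_\alpha$ and $Y\subseteq X_\beta$ be subshifts, specified by the representatives they contain. The main case is $X=X_\alpha$, $Y=X_\beta$. Let $S$ and $S'$ be their sets of special points, and from now on let $N=\max(|A|,|B|)$.

Two points $x,y$ of $S\sqcup S'$ have the same \emph{type} if both $x\mapsto y$ and $y\mapsto x$ extend. The type is constant on orbits and determines the period. For each type $t$, choose a representative $z_t$ of that type, and let $z_{t,1},z_{t,2},\dots$ be the representatives in $\Cl(z_t)$. For $x$ of type $t$ put
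$$f_{t,j}(x)=\phi_{z_t,x}(z_{t,j}).$$
These maps commute with $\sigma$, and the special points of $\Cl(x)$ are the shifts of the points $f_{t,j}(x)$. By Sections~\ref{sec:graphs} and~\ref{sec:hom}, we can compute in polynomial time the types of the representatives, and their images under each $f_{t,j}$ as shifts of representatives. If $x$ and $y$ have type $t$ and $f=f_{t,j}$, then \eqref{eq:kappa}, applied to $\phi_{x,y}$, gives
\begin{equation}\label{eq:gauge}
\ad(fy)-\ad(fx)\equiv\ad(y)-\ad(x)\pmod{q(fx)\Z_L}.
\end{equation}

\begin{lemma}\label{lem:glue}
The systems $X$ and $Y$ are conjugate if and only if there is a bijection $F:S\to S'$ which preserves types and commutes with $\sigma$ and with all $f_{t,j}$.
\end{lemma}

\pf The restriction of a conjugacy has these properties. Conversely, let $F$ be given, and let $x\in S$ have type $t$. Since $\phi_{x,Fx}\phi_{z_t,x}=\phi_{z_t,Fx}$, we have
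$$\phi_{x,Fx}(f_{t,j}x)=f_{t,j}(Fx)=F(f_{t,j}x).$$
So $\phi_{x,Fx}$ equals $F$ on the special points of $\Cl(x)$. Special points are dense in each subshift $\Cl(x)\cap\Cl(x')$, so the maps $\phi_{x,Fx}$ agree on overlaps. Finitely many of the closed sets $\Cl(x)$ cover $X$. Hence $F$ extends to a homomorphism $X\to Y$. The same holds for $F^{-1}$, and by density the two extensions are inverse to each other. \qed

\smallskip

The orbits in $S$ may be infinite or exponentially long. We now show that only a small quotient of each orbit matters. Let $H$ be the least common multiple of the positive integers up to $N$ which are prime to $L$. Let $\mathcal M$ consist of $1$ and the maximal prime powers dividing $H$; all of these are at most $N$. Write $S_m$ for the set of $\sigma^m$-orbits in $S$.

\smallskip

\noindent{\bf Definition.} The \emph{skeleton} of $X$ is the disjoint union of the sets $S_m$, $m\in\mathcal M$. Each element is labelled by $m$ and by its type. The skeleton carries the projections $S_m\to S_1$, and the maps induced on each $S_m$ by $\sigma$ and by the $f_{t,j}$.

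\smallskip

The skeletons of $X$ and $Y$ are finite structures, and together they can be computed in polynomial time.

\begin{proposition}\label{prop:skeleton}
The systems $X$ and $Y$ are conjugate if and only if their skeletons are isomorphic.
\end{proposition}

\pf A bijection as in Lemma~\ref{lem:glue} induces an isomorphism of skeletons. Conversely, let an isomorphism be given. By the Chinese remainder theorem, an element of $S_H$ amounts to an orbit together with one element of each $S_m$, $m\in\mathcal M$, in that orbit. So we obtain a bijection $\bar F:S_H\to S'_H$ which preserves types and commutes with $\sigma$ and the $f_{t,j}$. For $x\in S$, write $\bar F(x)\subseteq S'$ for the image of the $\sigma^H$-orbit of $x$. We shall choose $F(x)$ in $\bar F(x)$.

For aperiodic $x$, the set
$$D(x)=\{\ad(y)-\ad(x):y\in\bar F(x)\}$$
is a coset of $H\Z$ in $\Z_L$, and $D(\sigma x)=D(x)$. If $f=f_{t,j}$ is defined at $x$ and $fx$ is aperiodic, then $D(fx)=D(x)$ by \eqref{eq:gauge}. Since $H$ is prime to $L$, every coset $D$ of $H\Z$ contains an element $\kappa(D)$ of $L^N\Z_L$. Fix one for each of the cosets which occur. Let $F(x)$ be the unique point of $\bar F(x)$ with
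$$\ad(Fx)-\ad(x)=\kappa(D(x)).$$

For periodic $x$, write $q(x)=q'q''$ as in Lemma~\ref{lem:periodic}. Then $q''$ divides $H$ and $q'$ is prime to $H$. So $\bar F(x)$ has $q'$ points, one for each address in $\Z/q'\Z$. Let $F(x)$ be the one with $\ad(Fx)=\ad(x)$.

By uniqueness, $F$ commutes with $\sigma$. It induces a bijection of orbits and preserves types, hence periods, so it is a bijection. Finally, let $f=f_{t,j}$ be defined at $x$. The point $f(Fx)$ lies in $\bar F(fx)$, and by \eqref{eq:gauge}
$$\ad(f(Fx))-\ad(fx)\equiv\ad(Fx)-\ad(x)\pmod{q(fx)\Z_L}.$$
If $fx$ is aperiodic, the right side is $\kappa(D(fx))$. If $fx$ is periodic, the right side vanishes modulo $q(fx)\Z_L$, because this ideal contains $L^N$ and $q(x)$. In both cases $f(Fx)$ has the property which defines $F(fx)$. Lemma~\ref{lem:glue} completes the proof. \qed

\begin{theorem}\label{th:same}
For substitutions of the same length, the conjugacy problem is equivalent to graph isomorphism under polynomial time many-one reductions. This remains true for each fixed length $L\ge2$. If one of the systems has a dense orbit, the problem is solvable in polynomial time.
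\end{theorem}

\pf Isomorphism of finite structures with unary and binary relations reduces to graph isomorphism in polynomial time \cite{Mil}. So Proposition~\ref{prop:skeleton} gives one reduction. If $X$ has a dense orbit, then $X=\Cl(x)$ for a representative $x$. We then only have to check whether $Y=\Cl(y)$ for a representative $y$ of the same type.

For the other reduction, regard a graph as a symmetric directed graph $\Delta$ without loops. Define $\alpha_\Delta$ on the vertices and arcs of $\Delta$ by
$$v\mapsto v^L,\qquad (v,w)\mapsto v^{L-1}w.$$
Its system $X_\Delta$ consists of one constant sequence for each vertex, and of the orbit of $\dots vvvwww\dots$ for each arc $(v,w)$. A conjugacy preserves constant sequences, and the limits of an orbit at its two ends. So $X_\Delta$ and $X_{\Delta'}$ are conjugate if and only if $\Delta$ and $\Delta'$ are isomorphic. \qed

\begin{theorem}\label{th:factor}
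For substitutions $\alpha,\beta$ of the same length, deciding whether $X_\beta$ is a factor of $X_\alpha$ is NP-complete.
\end{theorem}

\pf Let $x_1,\dots,x_s$ be the representatives of $X_\alpha$. A homomorphism $X_\alpha\to X_\beta$ restricts on $\Cl(x_i)$ to a map $\sigma^{m_i}\phi_{x_i,y_i}$, with $y_i$ on the list of Theorem~\ref{th:homs}. As in Lemma~\ref{lem:glue}, a family of such maps comes from a homomorphism if and only if
$$\sigma^{m_i}\phi_{x_i,y_i}(x_k)=\sigma^{m_k}y_k\qquad\text{whenever }x_k\in\Cl(x_i).$$
Guess the $y_i$. By Lemmas~\ref{lem:tests} and~\ref{lem:member}, each condition is then either impossible, or a computable congruence for $m_i-m_k$ modulo $q(y_k)$. Solvability of such a linear system over $\Z$ is decided in polynomial time \cite{KB}. The image is $\bigcup_i\Cl(y_i)$, and we check that it contains every representative of $X_\beta$. So the problem is in NP.

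We reduce the clique problem to it. Let $\Delta$ be symmetric, with $n$ vertices and $m\ge k(k-1)$ arcs. Let $\Delta'$ be the disjoint union of a complete symmetric graph on $k$ vertices, $m-k(k-1)$ single arcs, and $n$ isolated vertices. A $k$-clique in $\Delta$ yields a letter-to-letter map of $X_{\Delta'}$ onto $X_\Delta$. Conversely, both systems have $m$ aperiodic orbits, so a factor map sends each aperiodic orbit to an aperiodic orbit. It therefore sends the $k$ vertices to a clique. \qed

\section{Substitutions of different lengths}\label{sec:lengths}

We shall use Cobham's theorem \cite{Cob}: a one-sided sequence which is automatic in two multiplicatively independent bases is eventually periodic.

\begin{theorem}\label{th:main}
Problem~\ref{prob:conj} is decidable, and is equivalent to graph isomorphism under polynomial time many-one reductions. If one of the two systems has a dense orbit, it is solvable in polynomial time.
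\end{theorem}

\pf The lower bound is in Theorem~\ref{th:same}. Let $\alpha$ have length $K$ and $\beta$ length $L$.

\smallskip

Case 1: $K$ and $L$ are powers of one integer $r$. Let $K=r^i$ and $A_0=A$. For $0<j<i$, cut the words $\alpha(b)$ into pieces of length $r^j$, and take these pieces as the letters of a new alphabet $A_j$. Define $\alpha'$ on the disjoint union of the $A_j$ as follows. A letter $b\in A$ goes to the $r$ equal pieces of $\alpha(b)$, and a letter of $A_j$, $j>0$, goes to its own $r$ equal pieces. Then $\alpha'$ has length $r$ and polynomial size, and $(\alpha')^i=\alpha$ on $A$. The image of a letter under a power of $\alpha'$ is a word over a single $A_j$. If $j=0$, it belongs to the language of $\alpha$. So $X_\alpha=X_{\alpha'}\cap A^\Z$. Treat $\beta$ in the same way, and apply Section~\ref{sec:conj} to these subshifts of $X_{\alpha'}$ and $X_{\beta'}$.

\smallskip

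Case 2: $K$ and $L$ are multiplicatively independent. Suppose that a conjugacy sends the special point $x$ to $y$. By Proposition~\ref{prop:special} and the proof of Lemma~\ref{lem:tests}, the two halves of $x$ are $K$-automatic and those of $y$ are $L$-automatic. Block codes preserve automaticity, so all four halves are eventually periodic. Thus the following condition is necessary for conjugacy:
\begin{quote}
each aperiodic special point $x$ of either system agrees far to the left with a periodic point $x^-$, and far to the right with a periodic point $x^+$.
\end{quote}
By \eqref{eq:cont}, $\ad(x^\pm)$ is the reduction of $\ad(x)$. This leaves at most $N$ candidates for $x^\pm$ in each periodic orbit. So Lemma~\ref{lem:tests} tests the condition, and finds $x^\pm$, in polynomial time.

Assume that the condition holds. Then $\Cl(x)=\Orb(x)\cup\Orb(x^-)\cup\Orb(x^+)$, and every point of either system is special. The conjugacies are exactly the bijections which commute with $\sigma$ and with the maps $x\mapsto x^\pm$. Form the skeletons with periods as types, with these two maps in place of the $f_{t,j}$, and with $\gcd(K,L)$ in place of $L$ in the definition of $H$. A conjugacy induces an isomorphism of skeletons.

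Conversely, an isomorphism gives a map $\bar F$ as before, and the same periods occur in both systems. Write each period as $q'q''$, where $q'$ collects the primes dividing both $K$ and $L$. Lemma~\ref{lem:periodic}, applied to both substitutions, shows that $q''$ divides $H$. Let $Q$ be the least common multiple of the numbers $q'$; it is prime to $H$. In both systems, addresses can be reduced modulo $Q$ for aperiodic points, and modulo $q'$ for periodic points.

For periodic $x$, let $F(x)$ be the unique point of $\bar F(x)$ with the same address as $x$ modulo $q'$. For one point $x$ in each aperiodic orbit, choose $F(x)\in\bar F(x)$ with the same address as $x$ modulo $Q$, and extend along the orbit. Then $F(x)^\pm$ lies in $\bar F(x^\pm)$ and has the address of $x^\pm$ modulo the corresponding $q'$. So $F(x)^\pm=F(x^\pm)$, and $F$ is a conjugacy.

Finally, suppose that one system has a dense orbit. A single periodic orbit is classified by its period. Otherwise each system must be the closure of one aperiodic orbit. It then suffices to compare the periods of $x^-$ and $x^+$, and the set of $m$ with $x^+=\sigma^mx^-$, with the same data for the other system. \qed

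\section{The list problem}\label{sec:list}

In Problem~\ref{prob:list} we require all letters of $\beta$ to occur in $X_\beta$. Without this, one could add any number of letters which never occur.

\begin{theorem}\label{th:finite}
For every substitution $\alpha$ of constant length, each substitution on the list of Problem~\ref{prob:list} has at most $|A|^{13}$ letters. The list is finite and computable.
\end{theorem}

\pf Let $\phi:X_\alpha\to X_\beta$ be a conjugacy. The sets $\phi(\Cl(x))$, where $x$ runs through the at most $|A|^8$ representatives, cover $X_\beta$. By Theorem~\ref{th:homs} and Lemma~\ref{lem:radius}, the restriction of $\phi$ to $\Cl(x)$ is a shift of a map of radius $2$. So each of these sets uses at most $|A|^5$ letters. The finitely many candidates are tested by Theorem~\ref{th:same}. \qed

\smallskip

If $\alpha$ is primitive, then so is every $\beta$ on the list, because the long words $\beta^n(b)$ occur in the minimal set $X_\beta$. So for infinite $X_\alpha$ our list is that of \cite{CDK}. As in that paper, $\beta$ is an \emph{amalgamation} of $\gamma$ if $\rho\gamma=\beta\rho$ for a surjective letter-to-letter map $\rho$. For primitive $\gamma$ we then have $\rho(X_\gamma)=X_\beta$. We also use \emph{coalescence}: every factor map of an infinite primitive substitution system onto itself is a conjugacy \cite{Dur}.

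\begin{theorem}\label{th:fast}
Let $\alpha$ be primitive, with $X=X_\alpha$ infinite. Then the list of Problem~\ref{prob:list} can be produced in time polynomial in the size of $\alpha$ and the length of the list.
\end{theorem}

\pf We may assume that $\alpha$ is injective \cite{BDM}. Indeed, $\alpha^N=\mu\pi$ is injective on $X$ by Theorem~\ref{th:rec}, so the map $\pi$ from the proof of Lemma~\ref{lem:periodic} is a conjugacy onto $X_{\bar\alpha}$.

\smallskip

Step 1. We construct polynomially many substitutions whose amalgamations include the whole list.

By Corollary~\ref{cor:dense} and Lemma~\ref{lem:radius}, we can list the automorphisms $g$ of $X$ modulo the shift, each with radius $2$. Their local rules are computed with the automata of Lemma~\ref{lem:tests}. For each $g$ and each $0\le j\le L-2$, put $T=\sigma^j\alpha g$. Then $T\sigma=\sigma^LT$, and
\begin{equation}\label{eq:markov}
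(\sigma^eTx)[-6,6]\ \text{ depends only on }x[-5,5],\qquad 0\le e<L.
\end{equation}
Let $\psi(x)_k=x[k-6,k+6]$. By \eqref{eq:markov} there is a substitution $\gamma_T$ of length $L$ on the 13-blocks of $X$ with $\psi T=\gamma_T\psi$. The words $\gamma_T^n(b)$ occur in the minimal set $\psi(X)$. So $\gamma_T$ is primitive and generates $\psi(X)$.

Let $\beta$ be on the list, let $\phi:X\to X_\beta$ be a conjugacy, and put $T'=\phi^{-1}\beta\phi$. By Theorem~\ref{th:rec}, both $\alpha$ and $\beta$ map their systems homeomorphically onto the sets of points with address in $L\Z_L$. By \eqref{eq:kappa}, $T'(X)=\sigma^i\alpha(X)$ for some $i$. So $\alpha^{-1}\sigma^{-i}T'$ is an automorphism of $X$, and $T'=\sigma^j\alpha g$ for some $j\in\Z$ and some listed $g$. Replacing $\phi$ by $\phi\sigma^s$ adds $s(L-1)$ to $j$. Thus we may assume that $T'$ is one of our maps $T$.

Choose $n$ such that $L^n$ is a radius of $\phi$. The word $\beta^n(\phi(x)_0)=\phi(T^nx)[0,L^n)$ is determined by $T^nx$ on $[-L^n,2L^n)$. By iterating \eqref{eq:markov}, this is determined by $x[-6,6]$. As $\beta$ is injective, $\phi=\rho\psi$ for a letter-to-letter map $\rho$, and $\rho\gamma_T=\beta\rho$.

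\smallskip

Step 2. We find those amalgamations of $\gamma=\gamma_T$ which are on the list.

Call an equivalence relation on the alphabet of $\gamma$ \emph{closed} if
$$b\equiv b'\quad\Longleftrightarrow\quad\gamma(b)_e\equiv\gamma(b')_e\ \text{ for all }0\le e<L.$$
The closed relations correspond to the injective amalgamations. Every relation lies in a least closed one, which is found in polynomial time by applying the two implications until nothing changes. Call a closed relation \emph{good} if its amalgamation generates a system conjugate to $X$. This is tested by Corollary~\ref{cor:dense}. By coalescence, the quotient map of a good relation is injective on $X_\gamma$. Hence every closed relation contained in a good one is good.

Start from the least closed relation, which is good since it lies in the one given by the letter-to-letter map $\psi^{-1}$ followed by injectivization, or directly by the first paragraph of the proof. For each good relation found, add one pair in all possible ways, close, and keep the new relations which are good. Every good relation is reached, since its pairs can be added one at a time. The work for each good relation is polynomial.

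By primitivity, an amalgamation map from $\gamma$ to $\beta$ is determined by the image of one letter. So each $\beta$ on the list comes from at most $|B|$ good relations for each $T$. For the same reason, substitutions which differ only in the names of their letters are recognized in polynomial time. The bound on the running time follows. \qed

\smallskip

\noindent{\bf Example.} The Thue-Morse system has two automorphisms modulo the shift, the identity and the exchange of letters \cite{Cov}. As $L=2$, Step 1 gives just two maps $T$, namely $0\mapsto01,\ 1\mapsto10$ and $0\mapsto10,\ 1\mapsto01$. So all twelve substitutions on the Thue-Morse list of \cite{CDK} are amalgamations of block substitutions of these two.

\section{Epilogue}

Theorem~\ref{th:main} settles the constant length case of the conjugacy question in \cite{BPR}. It does not settle the question for non-minimal substitutions of non-constant length. There we have neither addresses nor a replacement for the graph $\mathcal G(x,y)$. We also have not treated letter-to-letter images of non-minimal systems $X_\alpha$, for which Theorem~\ref{th:rec} is not available, or factor maps between systems of independent lengths.

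\smallskip

At the end of \cite{CDK} it is suggested that the list should also be finite for measure-theoretic conjugacy, provided the spectrum is partly continuous. Some further hypothesis, as in \cite{HP}, is needed for this. For $m\ge1$, consider the primitive injective substitution
$$(b,i)\mapsto(b,0)\,(1-b,i+1),\qquad b\in\{0,1\},\quad i\in\Z/m\Z .$$
The first coordinate maps its system onto the Thue-Morse system and preserves addresses. The second coordinate of $x_k$ is, modulo $m$, the number of $1$'s preceding the first $0$ among the digits of $\ad(x)+k$. So the map is one-to-one wherever the address is not an integer, which is almost everywhere. All these systems are therefore measure-theoretically conjugate to the Thue-Morse system.

\end{document}
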